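\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\numberwithin{equation}{section}

\title{The moduli of surfaces with $K^2=2\chi-2$ and $p_g\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete Mart\'\i\ S\'anchez's classification of the minimal surfaces of general type with $K^2=2\chi-2$ and $p_g\geq5$. The type left open, with birational canonical map and one canonical base point, exists and forms an irreducible family of dimension $39$. For every $p_g\geq5$ we then determine all the irreducible components of the moduli space, with their dimensions and general members.

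\medskip
\noindent\textbf{Keywords:} surfaces of general type, canonical map, double covers, moduli.

\noindent{\em Mathematics Subject Classification:} 14J29, 14J10.
\end{abstract}
\maketitle

\section{Introduction}

The minimal surfaces of general type with $K^2\leq 2\chi-4$ are known from the work of Horikawa \cite{Ho}. Those with $K^2=2\chi-2$ are regular, so they satisfy $K^2=2p_g$. Mart\'\i\ S\'anchez \cite[Theorem 3.6]{MS} proved that for $p_g\geq5$ such a surface $S$ is of exactly one of the following types:
\begin{enumerate}
\item[(Ia)] the canonical map is birational, $|K_S|$ is free and $p_g\leq7$;
\item[(Ib)] the canonical map is birational, $|K_S|$ has exactly one simple base point and $p_g=5$;
\item[(II)] the canonical map has degree $2$ onto a rational surface, and its involution has $t=0$, $2$ or $4$ isolated fixed points (types (IIa), (IIb), (IIc)).
\end{enumerate}
She described the surfaces of type (II) as double covers. The existence of type (Ib) was left open, and moduli were not considered.

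We settle both matters. Write $p=p_g$, and let $\M_p$ be the moduli space of minimal surfaces of general type with $K^2=2p$ and $\chi=p+1$. Our results are the following.
\begin{itemize}
\item {\it Theorem \ref{Ib}}: Surfaces of type (Ib) exist and form an irreducible family of dimension $39$. The general one is the minimal resolution of a divisor of bidegree $(3,4)$ in $\pp^1\times\pp^2$ with a simple elliptic singularity $\tilde E_8$.
\item {\it Theorem \ref{five}}: The surfaces in $\M_5$ with birational canonical map form an irreducible open set of dimension $40$.
\item {\it Theorem \ref{main}}: For every $p\geq5$, the irreducible components of $\M_p$ are exactly those in the table below.
\end{itemize}

\begin{center}\small
\begin{tabular}{l|c|c|l}
type & $p$ & dim. & general member\\ \hline
(Ia) & $5$ & $40$ & Pfaffian surface in $\pp(1^5,2)$\\
(Ia) & $6$ & $46$ & complete intersection $(2,2,3)$\\
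(Ia) & $6$ & $46$ & genus $3$ fibration, canonical image in $\pp^1\times\pp^2$\\
(Ia) & $6$ & $46$ & canonical image in a singular cubic scroll\\
(Ia) & $7$ & $53$ & divisor in a smooth quartic scroll\\
(Ia) & $7$ & $54$ & septic in $\pp(1,1,1,2)$\\ \hline
(IIa) & $8,\dots,12$ & $8p-4$ & kind $a$ (two components if $p=12$)\\
(IIb) & $5,\dots,8$ & $8p$ & kind $b_1$ (two components if $p=7$)\\
(IIb) & $5,\dots,8$ & $8p+1$ & kind $b_2$\\
(IIc) & $\geq5$ & $7p+6$ & kind $c$\\
(IIc) & $\equiv2 \bmod 4$ & $7p+6$ & kind $c$, with a section isolated in the branch curve
\end{tabular}
\end{center}

The four kinds of double cover are defined in Section 2. Thus for $p=5,\dots,12$ the space $\M_p$ has $4,7,6,4,2,3,2,3$ irreducible components. For $p\geq13$ it has two if $p\equiv2\pmod4$ and one otherwise. We do not determine which components meet.

Several of these families are known. The component of type (I) for $p=5$ is Ciliberto's \cite{Ci}; see also \cite{Cat}. Its general canonical image lies on no quadric, and what we add is that the surfaces lying on a quadric give no further component. Type (Ia) was studied by Konno \cite{Ko} for $p=6$, and by Ashikaga and Konno \cite{AK} and Miranda \cite{Mi} for $p=7$. We claim no novelty for these two cases, but we prove what we need. Deformations of smooth canonical double covers, which include general surfaces of type (IIa), are treated in \cite[4.5]{AK} and \cite{GGP}. For $p_g=4$, analogues of types (Ib) and (II) appear in \cite{Ba} and \cite{BP}. The idea of imposing elliptic singularities on divisors in scrolls comes from \cite{As,AK2}, and the last line of the table is the analogue of Horikawa's second component on the Noether line.

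Section 2 deals with deformations of branch curves and Section 3 with the canonical map. Types (Ib), (Ia) and (II) are treated in Sections 4, 5 and 6.

\medskip
\noindent{\it Notation.} The ground field is $\C$, and $\equiv$ denotes linear equivalence. The {\em number of moduli} of a class of objects is the dimension of the corresponding stack, so automorphisms count negatively. By Kuranishi's theorem,
\begin{equation}\label{kur}
\text{every component of $\M_p$ has dimension}\ \geq10\chi-2K^2=6p+10 .
\end{equation}
For $\E=\bigoplus\OO_{\pp^1}(a_i)$ with $0\leq a_1\leq a_2\leq a_3$ we put $\F=\F(a_1,a_2,a_3)=\pp(\E)$. Its tautological class is $T$ and its fibre is $F$. Its coordinates are $t_0,t_1\in H^0(F)$ and sections $u,v,w$ of $T-a_1F$, $T-a_2F$, $T-a_3F$. We have $K_\F\equiv-3T+(\deg\E-2)F$ and $\dim\operatorname{Aut}\F=11+h^1(\operatorname{End}\E)$. On $\F(0,1,2)$ we let $C_0=\{v=w=0\}$, so that $TC_0=0$.

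\section{Involutions and branch curves}

A {\em triple} $(P,C,B)$ consists of a smooth rational surface $P$, a sum $C$ of $t$ disjoint $(-2)$-curves $C_i$, and a reduced curve $B$ disjoint from $C$ with at most simple singularities. Writing $K=K_P$, we require $B+C$ to be divisible by $2$, and $2K+B$ and $3K+B$ to be nef. We also require the triple to be of one of the following kinds.
\[
\begin{array}{c|c|c|c|c}
\text{kind}&t&K^2&B&m\\ \hline
a&0&p-4&-4K+2f&8p-4\\
b_1&2&p-3&-3K-\sigma^*K_{P_0}&8p\\
b_2&2&p-2&-4K+f&8p+1\\
c&4&0&-3K+pf&7p+6
\end{array}
\]
Here $f$ is the fibre of a ruling $P\to\pp^1$. In kind $b_1$, the surface $P_0$ is weak Del Pezzo of degree $p+1$, the map $\sigma\colon P\to P_0$ is a composition of four blow-ups with total exceptional curves $E_1,\dots,E_4$, and $C_1=E_1-E_2$, $C_2=E_3-E_4$. The last column is
\[
m=10-2K^2-t+\mu(B),\qquad\text{where}\quad\mu(D)=\tfrac12D(D-K).
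\]
A small deformation of a triple is a triple of the same kind.

\begin{prop}\label{triples}
Surfaces of type (II) in $\M_p$ correspond bijectively to triples, the surface being the minimal model of the double cover of $P$ branched on $B+C$.
\end{prop}

\begin{proof}
Let $W$ be the minimal resolution of the quotient of $S$ by the canonical involution, and let $B_W$ be the image of the fixed curve. By \cite[Proposition 2.1]{MS}, which comes from \cite{CCM}, a birational morphism $g\colon W\to P$ produces $(P,C,B)$ with the properties listed before the table. Moreover
\[
3K_W+B_W=g^*(3K+B)+K_{W/P}.
\]
This is a Zariski decomposition, so $S$ determines $P$. That $t=0$ gives kind $a$, and $t=2$ gives kind $b_1$ or $b_2$, is shown in \cite[Lemma 4.2, Proposition 4.3, and Steps 1--4 of Theorem 5.2]{MS}.

If $t=4$, then $S$ has a genus $2$ fibration whose hyperelliptic involution is the canonical one \cite[Section 6]{MS}. It induces a ruling $f$ of $W$ with $(3K_W+B_W)f=0$. Hence the ruling descends to $P$, and by the index theorem the nef divisor $3K+B$ is a multiple of $f$. By \cite[Proposition 3.3]{MS} we have $(2K+B)^2=4p$ and $K(2K+B)=-2p$. These give $3K+B\equiv pf$ and $K^2=0$.

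Conversely, by the double cover formulas a triple gives a minimal surface with $K_S^2=2p$ and $\chi=p+1$. The canonical map factors through the covering involution because $P$ is rational.
\end{proof}

We use two standard facts of deformation theory.
\begin{enumerate}
\item[(D1)] Let $D$ be a simple normal crossing curve on a rational surface $P$ with $H^2(T_P(-\log D))=0$. Then $(P,D)$ is unobstructed and has $10-2K^2+\sum\mu(\Gamma)$ moduli, where $\Gamma$ runs over the components of $D$.
\item[(D2)] Over a family of rational surfaces, the curves in a class $B$ are locally defined by $h^1(B)$ equations in a smooth family of relative dimension $h^0(B)-1$. So on every component they add at least $\mu(B)$ moduli, and where $h^1(B)=0$ they form a $\pp^{\mu(B)}$-bundle.
\end{enumerate}
The group in (D1) is dual to $H^0(\Omega^1_P(\log D)\otimes\OO(K))$. It vanishes if $-K$ is big, because by the Bogomolov--Sommese theorem $\Omega^1_P(\log D)$ contains no big line bundle; this argument is taken from \cite[Proposition 3.1]{HP}. It also vanishes if $Df\leq1$ for a ruling $f$, as one sees by restricting to a general fibre.

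\begin{prop}\label{general}
Every irreducible component of the space of triples has dimension $m$. Let $(P,C,B)$ be a very general point of a component, and write $B=N+B'$, where $N$ is the sum of the components $\Gamma$ of $B$ with $K\Gamma\geq0$. Then $h^1(B')=0$, and every component of $N$ is a smooth rational curve disjoint from the rest of $B$.
\end{prop}

\begin{proof}
By (D1) and (D2) the dimension is at least $m$. Since $K^2\geq0$, the divisor $-K$ is effective. Let $H$ be the positive part of its Zariski decomposition. Then $H^2\geq K^2$, with equality only if $-K$ is nef. So if $H^2=0$, the kind is $c$ and $-K$ is nef. In that case $B-K$ is nef and big, so $h^1(B)=0$ and the dimension is $m$. By Lemma \ref{free} below $B$ is smooth and irreducible, so $N=0$.

Suppose that $H^2>0$, so that $-K$ is big. Every irreducible curve $\Gamma$ with $K\Gamma\geq0$ has $H\Gamma=0$. Hence $H(K+C+N)<0$, and $h^1(\OO_{C+N})=h^0(K+C+N)=0$. Thus $C+N$ has simple normal crossings and rational components. Next, $B'$ is reduced and $K$ is negative on each of its components, so $h^1(B')=h^0(\OO_{B'}(K))=0$.

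The decomposition of $B$ into irreducible curves persists near a very general point of our component. By (D1) and (D2), applied to $(P,C+N)$ and $B'$, the dimension is therefore at most
\[
10-2K^2-t+\sum\mu(\Gamma_i)+\mu(B')=m-NB'-\sum_{i<j}\Gamma_i\Gamma_j ,
\]
where $N=\sum\Gamma_i$. All the assertions follow.
\end{proof}

\begin{lem}\label{free}
If $-K$ is nef and the class $B$ is as in the table, then $|B|$ is free.
\end{lem}

\begin{proof}
The divisor $D=B-K$ is the sum of $-4K$ and a nef divisor, and $D^2\geq5$. By Reider's theorem a base point gives a curve $G$ with $(DG,G^2)=(0,-1)$ or $(1,0)$. Then $KG=0$, so $G^2$ is even and the second case holds. This contradicts the index theorem if $K^2>0$. In kind $c$ it gives $p\,fG=1$, which is absurd.
\end{proof}

\section{The canonical map}

\begin{lem}\label{closed}
Each of the types (IIa), (IIb), (IIc) is closed in $\M_p$. Hence type (I) is open.
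\end{lem}

\begin{proof}
In a family of canonical models over a smooth curve, an involution of the generic fibre extends to the family. Its eigenspaces on $H^0(K_S)$ and $H^0(2K_S)$ have constant dimensions. The canonical involution is the one acting as $-1$ on $H^0(K_S)$, and its anti-invariant part in $H^0(2K_S)$ has dimension $2-t/2$ by \cite[Proposition 3.3]{MS}.
\end{proof}

In the rest of this section $S$ is of type (I), with canonical image $\Sigma$ and canonical ring $R$, and $A=\operatorname{Sym}R_1$. Since $q=0$, the ring $R$ is Gorenstein, with $\omega_R=R(1)$. In type (Ia) its quotient $\bar R$ by three general linear forms has Hilbert function $1,\,p-3,\,4,\,p-3,\,1$. The quadrics through $\Sigma$ are then identified with the kernel of $\operatorname{Sym}^2\bar R_1\to\bar R_2$.

\begin{lem}\label{ring}
Let $S$ be of type (Ia), and let $n$ be the number of independent quadrics through $\Sigma$. If $n<p-3$, then $R$ is generated in degrees $\leq2$ as an $A$-module. If $p=7$, or if $p=6$ and $n\geq3$, then $\Sigma$ lies on a threefold of minimal degree $p-3$.
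\end{lem}

\begin{proof}
By duality $\bar R_1\bar R_3=\bar R_4$. Also $\bar R_1\bar R_2=\bar R_3$, unless a nonzero element of $\bar R_1$ annihilates $\bar R_1$, which forces $n\geq p-3$.

In the second assertion, a general section of $\Sigma$ by $\pp^{p-3}$ consists of $2p$ points in linearly general position which impose at most $2(p-3)+1$ conditions on quadrics. By Castelnuovo's lemma, the quadrics through $\Sigma$ cut a rational normal curve on this $\pp^{p-3}$. So they cut out a threefold of degree $p-3$ containing $\Sigma$.
\end{proof}

Suppose that $\Sigma$ lies on a threefold rational normal scroll, the image of some $\F$ with $\deg\E=p-3$. Let $Y\in|dT+kF|$ be its strict transform.

\begin{lem}\label{pencil}
We have $d\geq4$. If $d=4$, then $S\dashrightarrow\pp^1$ is a non-hyperelliptic fibration $\varphi$ of genus $3$, and $\varphi_*\omega_S=\E$.
\end{lem}

\begin{proof}
Let $G$ be a component of a general member of the induced pencil. Let $g$ be its geometric genus and $m_i$ its multiplicities at the base points, including the infinitely near ones. It maps birationally to a plane curve of degree $d'\leq d$, so
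\[
d'\leq K_SG=2g-2-\sum m_i\leq d'(d'-3)-\sum m_i .
\]
This proves all but the last claim. The subsheaf of $\varphi_*\omega_S$ generated by global sections is $\E$. It has the same rank and the same sections as $\varphi_*\omega_S$, and $h^1(\E)=0$, so the two are equal.
\end{proof}

\begin{lem}\label{genus3}
Consider the surfaces of type (Ia) with $d=4$. For $p=5$ they have at most $39$ moduli. For $p=6$, those with $\F=\F(1,1,1)$ form an irreducible family of dimension $46$, and the others have at most $45$ moduli. For $p=7$ they form an irreducible family of dimension $53$, whose general member has ample canonical class.
\end{lem}

\begin{proof}
The canonical ring of a fibre of $\varphi$ is Gorenstein, and modulo two general linear forms it has Hilbert function $1,1,1,1$. This quotient is therefore $\C[x]/(x^4)$, or $\C[x,y]/(x^2,y^2)$ with $\deg y=2$. In the first case $Y$ is the relative canonical model near the fibre. In the second case that model has equations $q=\theta^ny$ and $y^2=g$, where $\theta$ is a parameter on the base and $q,g$ are a relative conic and quartic (cf.\ \cite{CP}). Then $Y$ is given by $q^2=\theta^{2n}g$, with conductor $(\theta^n)$.

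Let $\tau$ be the divisor on $\pp^1$ with these multiplicities $n$. From $\deg\Sigma=2p$ and adjunction we get $k=12-2p$ and $\deg\tau=7-p$, so $k=2\deg\tau-2$. Over the scheme $2\tau$ the equation of $Y$ is the square of a conic $q$. The pair $(\tau,q)$ depends on $13(7-p)$ parameters, and it determines the equation up to $H^0(4T-2F)$. We have $\chi(4T-2F)=20p-75$. Hence for fixed $\F$ the number of moduli is at most
\[
7p+4+h^1(4T-2F)-h^1(\operatorname{End}\E)-c,
\]
where $c$ is the codimension of the set of those $q$ whose square extends to $\F$.

Suppose that $\tau\neq0$. On a section of $\F$ of $T$-degree $0$, the equation restricts to a binary form of degree $2\deg\tau-2$. Such forms give a hyperplane of $H^0(\OO_{2\tau})$, whereas the squares span that space. So $c\geq1$ if $a_1=0$. If $a_1=a_2=0$, the restrictions of $q$ to three such sections are independent, so $c\geq3$. Also $h^1(4T-2F)$ is $0$, $1$ or $5$ according as none, one or two of the $a_i$ vanish. For the types
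\[
(0,1,1),\ (0,0,2);\qquad(0,1,2),\ (0,0,3);\qquad(0,2,2),\ (0,1,3),\ (0,0,4)
\]
we obtain the bounds $39,39$; $45,44$; $52,51,52$.

On $\F(1,1,1)=\pp^1\times\pp^2$ the equation is $q^2=t_0^2g$, with $q$ and $g$ of bidegrees $(2,2)$ and $(2,4)$. For general $q$ and $g$, the surface $\{q=t_0y,\ y^2=g\}$ is smooth of type (Ia), by Bertini and adjunction. The count is exact here and gives $46$.

For $p=7$, the surface $Y$ is any member of $|4T-2F|$ with at most rational double points. As in (D2), every component of the space of pairs $(\F,Y)$ has dimension at least $65-1-11=53$. So the pairs with $\F=\F(1,1,2)$ are dense. For a general such pair $Y$ is smooth and $K_Y=T|_Y$ is ample.
\end{proof}

\section{Surfaces of type $(Ib)$}

We recall the following facts from \cite{La} and \cite[Chapter 4]{Re}. Let $(Y,o)$ be a normal Gorenstein surface singularity of geometric genus $1$, with minimal resolution $\psi\colon S\to Y$. Then $K_S=\psi^*K_Y-Z$, where $Z$ is the fundamental cycle. If $Z^2=-1$, we call $o$ an {\em elliptic point of degree $1$}. In that case $\m_o\OO_S=\m_x\OO_S(-Z)$ for a point $x\in Z$. Such points are exactly the hypersurface singularities of weighted order $6$, in coordinates $s,z,y$ of weights $1,2,3$, whose equation contains $y^2$ and $z^3$ and whose weighted blow-up has at most rational double points.

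\begin{thm}\label{Ib}
A surface is of type (Ib) if and only if it is the minimal resolution of a divisor $Y\in|4T-F|$ in $\F(1,1,1)$ or $\F(0,1,2)$ whose singularities are one elliptic point of degree $1$, not on $C_0$, and rational double points. These surfaces exist and form an irreducible family of dimension $39$.
\end{thm}

\begin{proof}
Let $S$ be of type (Ib), with base point $x$. By \cite[Proposition 3.7]{MS}, its canonical image has degree $9$ and lies on a singular quadric. For a suitable ruling of the quadric we have $2d\leq9$. So Lemma \ref{pencil} gives a genus $3$ fibration $\varphi$ with $\varphi_*\omega_S$ globally generated. Hence $x$ is a base point of $|\omega_{F_0}|$, where $F_0$ is the fibre through $x$.

\medskip
\textbf{Step 1:} {\it There is a curve $Z<F_0$ through $x$ with $K_SZ=1$, $Z^2=-1$, $\omega_Z\cong\OO_Z$ and $h^0(\OO_Z)=1$.}

The dualizing sheaf of a $2$-connected curve of positive genus is globally generated \cite[Theorem 3.3]{CFHR}, so $F_0$ is not $2$-connected. Suppose that $F_0$ is a multiple fibre. Then $F_0=2D$ with $K_SD=2$. Since $q=0$ we have $h^0(\OO_D(D))=0$, so $h^0(\OO_D(K_S))=1$ by Riemann--Roch. The base scheme of $|K_S|$ then contains a curve or a scheme of length $2$, which is false.

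By Zariski's lemma, therefore, $F_0=Z+Z'$ with $Z^2=Z'^2=-1$. By parity we may assume that $K_SZ=1$. Replace $Z$ by a minimal subcurve of $F_0$ with $K_SZ=1$ and $Z^2=-1$. If $Z=Z_1+Z_2$ with $Z_i>0$ and $K_SZ_1=1$, then $Z_1^2\leq-3$ and $Z_2^2\leq-2$, so $Z_1Z_2\geq2$. Thus $Z$ is $2$-connected of genus $1$, whence $h^0(\OO_Z)=1$ and $\omega_Z\cong\OO_Z$. A line bundle of degree $1$ on such a curve is not globally generated, so $x\in Z$.

\medskip
\textbf{Step 2:} {\it Construction of $Y$.}

Put $M=K_S+Z$, so that $M^2=11$. The restriction $H^0(M)\to H^0(\omega_Z)$ is onto. So $h^0(M)=6$, and $|M|$ is free because $x\in Z$. The bundle $\varphi_*\OO(M)$ contains $\varphi_*\omega_S$, so it is globally generated of rank $3$ and degree $3$. It defines a birational morphism $\psi\colon S\to Y\subset\F$ with $\psi^*T=M$, and $M^2=11$ gives $Y\in|4T-F|$. On $\F(0,0,3)$ every such divisor is reducible, so $\F$ is as stated.

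By adjunction $\psi^*K_Y\equiv K_S+Z$. The conductor and the discrepancies define an effective divisor in the class $\psi^*K_Y-K_S$. It equals $Z$, since $h^0(Z)=1$. As $Z$ is contracted to a point $o$, the surface $Y$ is normal and has at most rational double points away from $o$. The geometric genus of $o$ is $h^0(\omega_Z)=1$, so $o$ is an elliptic point of degree $1$.

On $\F(0,1,2)$ we have $YC_0=-1$, so $C_0\subset Y$. If $o$ were on $C_0$, then $K_S=M-Z$ would be negative on the strict transform of $C_0$, which is impossible.

\medskip
\textbf{Step 3:} {\it The converse, and existence.}

Let $Y$ be as in the statement. Its minimal resolution has $K_S=\psi^*T-Z$, $K_S^2=10$ and $\chi=6$. The system $|K_S|$ is cut by the members of $|T|$ through $o$, so $p_g=5$ and the base ideal is $\m_x$. In particular $S$ is minimal. The canonical map is induced by the projection of a cubic scroll in $\pp^5$ from its smooth point $o$. The scroll is cut out by quadrics, so the projection is injective outside the lines of the scroll through $o$. Hence $S$ is of type (Ib).

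On $\pp^1\times\pp^2$ consider
\begin{equation}\label{example}
(t_0u-t_1w)^2\,\alpha+v^3\beta+t_1^3u^3\gamma=0,
\end{equation}
with $\alpha,\beta,\gamma$ general of bidegrees $(1,2)$, $(3,1)$, $(0,1)$. The only base point of this linear system is $o=\{t_1=u=v=0\}$, so the surface is smooth elsewhere. Put $t_0=w=1$ and $(s,z,y)=(t_1,v,u-t_1)$. The part of lowest weight of \eqref{example} is $\alpha(o)y^2+\beta(o)z^3+\gamma(o)s^6$. So $o$ is a singularity $\tilde E_8$, which is an elliptic point of degree $1$.

\medskip
\textbf{Step 4:} {\it The family is irreducible of dimension $39$.}

A {\em weighting} $\xi$ at a point $o\in\F$, not on $C_0$, is a valuation giving weights $1,2,3$ to some local coordinates $s,z,y$. It is determined by $o$, the tangent line $e=\{dz=dy=0\}$, the tangent plane $\pi=\{dy=0\}$, and one more parameter, which accounts for $y\mapsto y+\lambda s^2$. The pairs $(\F,\xi)$ thus form a smooth irreducible stack of dimension $7-11$, in which $\F(0,1,2)$ occurs in codimension $1$.

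The ideal $I$ of functions of weight $\geq6$ has colength $16$. Also $h^0(4T-F)=60$ and $h^1(4T-F)=0$. Let $\mathcal J$ be the space of all $(\F,\xi,Y)$ with $Y\in|I(4T-F)|$. It is defined by $16$ equations in a $\pp^{59}$-bundle, so its components have dimension at least $39$. Let $\delta$ be the corank of $H^0(4T-F)\to\OO/I$. To see that $\mathcal J$ is irreducible of dimension $39$, it suffices to show that
\begin{equation}\label{codim}
\operatorname{codim}\{\delta\geq j\}>j\qquad\text{for all }j\geq1 .
\end{equation}

In each of the charts below, $o$ is the origin, $\theta$ is an affine coordinate on $\pp^1$, and $H^0(4T-F)$ contains all polynomials of degree $\leq3$. The space $(\m_o^4+I)/I$ has basis $s^4,s^3z,s^5$. So $\delta\leq3-r$, where $r$ is the dimension of the subspace spanned there by the available monomials of degree $\geq4$. Let $g,g',g''$ be the coordinates, with $e_g:=dg|_e\neq0$. Then $g^3g',g^3g''$ give $r\geq1$. Together with $g^4$ they give $r\geq2$. Adding a quintic monomial which does not vanish on $e$ gives $r=3$.

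(i) Let $\F=\F(1,1,1)$. The monomials are $\theta^nu^iv^j$ with $n\leq3$ and $i+j\leq4$. So $\delta=0$ outside two irreducible loci. The first is $\{e_\theta=0\}$, of codimension $1$. On it $\delta\leq1$, and $\delta=0$ generically, as $(s,z,y)=(u,\theta,v-u^2)$ shows. The second is $\{e_u=e_v=0\}$, of codimension $2$. On it $\delta\leq2$, and $\delta\leq1$ generically, as $(s,z,y)=(\theta,u,v-\theta^2)$ shows.

(ii) Let $\F=\F(0,1,2)$ and $w(o)\neq0$. The monomials are $\theta^nu^iv^j$ with $i+j\leq4$ and $n+2i+j\leq7$. If $e_\theta\neq0$, then $\delta=0$. If $e_\theta=0\neq e_v$, which has codimension $2$, then $\delta\leq1$. If $e_\theta=e_v=0$, which has codimension $3$, then $\delta\leq2$.

(iii) Let $\F=\F(0,1,2)$ and $w(o)=0$, which has codimension $2$. The monomials are $\theta^nu^iw^k$ with $i+k\leq4$ and $n+i\leq3+k$. They include $w$ times any cubic monomial. If $e_w\neq0$, then $\delta\leq1$. If $e_w=0\neq dw|_\pi$, which has codimension $3$, then $\delta\leq2$. The remaining case has codimension $4$, and $\delta\leq3$.

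This proves \eqref{codim}. The surfaces $Y$ of the statement come from an open subset of $\mathcal J$, nonempty by Step 3. The weighted blow-up maps this subset to $\M_5$. A surface $S$ determines $(\F,Y)$ up to the countably many choices of the classes of $F_0$ and $Z$. In turn $Y$ determines $\xi$: the quadratic part of its equation gives $\pi$, the cubic part restricted to $\pi$ gives $e$, and the absence of $s^4$ gives $\lambda$. So the image is irreducible of dimension $39$.
\end{proof}

\section{Surfaces of type $(Ia)$}

We keep the notation of Section 3.

\begin{prop}\label{ci}
The surfaces of type (Ia) with $p=5$ whose canonical image is the complete intersection of a quadric and a quintic have at most $39$ moduli.
\end{prop}

\begin{proof}
Write $\Sigma=\{q=\Phi=0\}$, and let $R'=A/(q,\Phi)\subset R$ and $M=R/R'$.

\medskip
\textbf{Step 1:} {\it The conductor.}

Since $\omega_{R'}=R'(2)$ and $\omega_R=R(1)$, the conductor $\operatorname{Hom}_{R'}(R,R')$ is isomorphic to $R(-1)$. So it equals $x_0R$ for a linear form $x_0$. Put $\bar A=A/(x_0)=\C[x_1,\dots,x_4]$ and $R'/x_0R=\bar A/I$. This ring is Cohen--Macaulay of dimension $2$, and by duality $M\cong\omega_{\bar A/I}(-2)$. In particular the annihilator of $M$ in $\bar A$ is $I$.

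The Hilbert series of $R'$ and $R$ show that $\bar A/I$ has $h$-vector $(1,2,2)$. Its resolution is therefore
\begin{equation}\label{hb}
0\to\bar A(-4)^2\to\bar A(-3)^2\oplus\bar A(-2)\to\bar A\to\bar A/I\to0 .
\end{equation}
By Hilbert--Burch, $I$ is generated by $\det l$ and the two entries of $\mathbf c=\operatorname{adj}(l)\,\mathbf a$, where $l$ is a $2\times2$ matrix of linear forms and $\mathbf a$ is a column of two quadrics, all in $\bar A$.

We may write $q=\det l-x_0\ell$ with $\ell\in A_1$, and $\Phi\equiv\mathbf b^t\mathbf c+x_0g\pmod q$ with $\mathbf b\in\bar A_2^{\,2}$ and $g\in A_4$. In $R$ we have $\mathbf c=x_0\mathbf y$, with $\mathbf y=(y_1,y_2)^t$ of degree $2$. Since $R$ is a domain,
\begin{equation}\label{rel}
l\,\mathbf y=\ell\,\mathbf a,\qquad\mathbf b^t\mathbf y=-g .
\end{equation}
The hyperplane $x_0=0$, the ideal $I$ and the quadric depend on $4+20+5=29$ parameters. Here $20$ is the number $36$ of coefficients of $(l,\mathbf a)$, minus the dimension $16$ of the group of changes of basis in \eqref{hb} modulo scalars, which acts freely.

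\medskip
\textbf{Step 2:} {\it The choice of $\mathbf b$.}

Multiplication by $x_0$ identifies $M(-1)$ with $I/(\det l,\mathbf b^t\mathbf c)$. So $M$ is generated over $\bar A$ by $y_1,y_2$, with relations $l\mathbf y=0$ and $\mathbf b^t\mathbf y=0$. The dual of \eqref{hb} gives a second presentation, with generators $V\mathbf y$ for some $V\in GL_2(\C)$, and relations $l^tV\mathbf y=0$ and $\mathbf a^tV\mathbf y=0$. Hence $l^tV=Ul$ with $U\in GL_2(\C)$, and $\mathbf b^t$ is a nonzero multiple of $\mathbf a^tV$ modulo the rows of $l$. After rescaling $\Phi$ and changing $g$, we may assume that $\mathbf b^t=\mathbf a^tV$, where $V$ matters only up to a scalar.

Let $J\subset\bar A$ be the ideal of the entries of $l$, and let $\rho=\dim J_1$. Since $I\subset J$, we have $\rho\geq2$. Transposition of $2\times2$ matrices is not of the form $X\mapsto UXV^{-1}$, so $\rho\neq4$. Write $l=\sum x_il_i$, with coordinates chosen so that $l_1$ is invertible. Two solutions $V$ differ by a matrix commuting with every $l_1^{-1}l_i$. So $V$ contributes $\varepsilon=0$ parameters if $\rho=3$, and at most $\varepsilon=1$ if $\rho=2$.

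\medskip
\textbf{Step 3:} {\it The choice of $g$.}

Take two surfaces with the same $x_0,l,\mathbf a,\ell,\mathbf b$, and let $h$ be the difference of their quartics $g$. Identify their modules $M$ by means of the first presentation. Let $\eta_j\in M^2$ be the difference of the classes of $y_j\mathbf y$ computed in the two rings. Multiplying \eqref{rel} by $y_j$ and subtracting gives
\[
l\eta_j=0,\qquad\mathbf b^t\eta_j=-hy_j .
\]
The matrix formed by a row of $l$ and by $\mathbf b^t$ has a determinant which annihilates $M$. Multiplying by its adjugate, we find that the entries of that row annihilate $hy_j$. So $hJ\subset I$ in $\bar A$.

The kernel of $(A/q)_4\to(\bar A/I)_4$ has dimension $55-19=36$. So $g$ contributes at most $36+\kappa$ parameters, where $\kappa=\dim((I:J)/I)_4$. If $\rho=3$, then $\kappa=0$, because $I$ is unmixed of height $2$. If $\rho=2$, the Koszul complex of $J$ gives $(I:J)/I\cong\operatorname{Tor}_2(\bar A/J,\bar A/I)(2)$. By \eqref{hb}, $\kappa$ is then the dimension of the kernel of
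\[
\mathbf a^t\colon(\bar A/J)_2^{\,2}\to(\bar A/J)_4 .
\]
So $\kappa\leq3$, unless $\mathbf a\equiv0\pmod J$, in which case $\kappa=6$.

\medskip
\textbf{Step 4:} {\it The count.}

The linear space $\Lambda=\{x_0=0\}\cap V(J)$ lies in $\Sigma$, and $R$ is finite over $R'$. So by \eqref{rel} either $\ell$ or $\mathbf a$ vanishes on $\Lambda$. This confines $(l,\mathbf a,\ell)$ to loci of the following codimensions $c$:
\[
\begin{array}{l|c|c|c}
&c&\varepsilon&\kappa\\ \hline
\rho=3&\geq1+1&0&0\\
\rho=2,\ \ell|_\Lambda=0,\ \mathbf a|_\Lambda\neq0&4+2&1&\leq3\\
\rho=2,\ \mathbf a|_\Lambda=0&4+6&1&6
\end{array}
\]
The group $PGL_5$ acts on the surfaces $\Sigma$ with finite stabilizers. In each case the number of moduli is therefore at most $29-c+\varepsilon+36+\kappa-24\leq39$.
\end{proof}

\begin{thm}\label{five}
The surfaces of type (I) in $\M_5$ form an irreducible open set of dimension $40$. In particular every surface of type (Ib) deforms to one of type (Ia).
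\end{thm}

\begin{proof}
The set is open by Lemma \ref{closed}, and nonempty by Theorem \ref{Ib}. Suppose that $S$ is of type (Ia) and that $\Sigma$ lies on a quadric. If the quadric is smooth, $\Sigma$ is cut on it by a quintic. If it is singular, then $d\leq5$ for a suitable ruling, so either $d=4$ or $\Sigma$ is again cut by a quintic. By Lemma \ref{genus3}, Theorem \ref{Ib}, Proposition \ref{ci} and \eqref{kur}, the surfaces of type (Ia) lying on no quadric are dense in our set.

For such a surface, Lemma \ref{ring} gives $R=A+Ay$ with $\deg y=2$. The minimal $A$-resolution of $R$ is self-dual and has no relations of degree $\leq2$. So it is
\[
0\to A(-6)\oplus A(-4)\to A(-3)^4\to A\oplus A(-2).
\]
Thus $R$ is the quotient of $A[y]$ by a Gorenstein ideal of height $3$, generated by four cubics and a quartic. By \cite{BE} these are the Pfaffians of a skew $5\times5$ matrix $\Psi$, which is linear in its last row and column and quadratic elsewhere. The matrices that occur form an open subset of a vector space of dimension $4\cdot5+6\cdot16=116$. This proves irreducibility.

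The $37$-dimensional group $\operatorname{Aut}(A[y](-3)^4\oplus A[y](-4))$ acts on the matrices by congruence and preserves the ideal. An element $\gamma$ of its Lie algebra with $\gamma\Psi+\Psi\gamma^t=0$ induces a scalar $\lambda$ on the ideal. So $\gamma=\lambda+\Psi h$, where for degree reasons $h$ lies in a space of dimension $1$. Then $\Psi(2\lambda+(h-h^t)\Psi)=0$, which forces $\lambda=0$. Hence the ideals depend on at most $116-36=80$ parameters. The group $\operatorname{Aut}\pp(1^5,2)$ has dimension $40$ and acts on them with finite stabilizers. So there are at most $40$ moduli, and \eqref{kur} gives equality.
\end{proof}

\begin{prop}[cf.\ \cite{Ko,AK,Mi}]\label{sixseven}
The locus of type (I) has three irreducible components for $p=6$, each of dimension $46$. It has two for $p=7$, of dimensions $53$ and $54$.
\end{prop}

\begin{proof}
If $\Sigma$ lies on a scroll, a general curve $D_0$ cut by $|T|$ on $Y$ has geometric genus $2p+1$, and adjunction gives
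\[
p_a(D_0)=(d-1)(2p-1)-(p-3)\tbinom d2 .
\]
Together with Lemma \ref{pencil}, this gives $d=4$, or $(p,d)=(6,5)$.

Let $p=7$. By Lemma \ref{ring}, either $S$ is as in Lemma \ref{genus3}, or $\Sigma$ is a septic in the Veronese cone $\pp(1,1,1,2)$. In the second case $\omega_\Sigma=\OO(2)$, so $\Sigma$ is the canonical model. A general septic has just one node, so these surfaces form an irreducible family of dimension $69-15=54$. They are all singular at the vertex, so their closure does not contain the family of dimension $53$.

Let $p=6$. If $\Sigma$ lies on only two quadrics, then by Lemma \ref{ring} the ring $R$ is a quotient of $A$. Its ideal has two generators of degree $2$ and one of degree $3$. By self-duality, a generator of higher degree would give a linear syzygy between the two quadrics, which is impossible. We obtain the complete intersections $(2,2,3)$, with $38+43-35=46$ moduli.

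Otherwise $\Sigma$ lies on a cubic scroll, and the case $d=4$ is Lemma \ref{genus3}. Let $d=5$, so that $Y\in|5T-3F|$. On $\F(0,0,3)$ such a divisor is reducible. On $\F(1,1,1)$ the pencil on $S$ would be free, and $d$ would be even. So $\F=\F(0,1,2)$. The equation of $Y$ is $v^3c_2+vwc_3+w^2G$, where $c_i$ is a form of degree $i$ in $u,t_0v,t_1v$ and $G\in H^0(3T+F)$.

The curve $D_0$ has arithmetic genus $14$ and geometric genus $13$, so it has a single double point. On its normalization, which is not hyperelliptic, the conductor is the only effective divisor in the degree $2$ class $T-2F$. It is therefore cut by $w$. Hence $c_2=\ell^2$ for a linear form $\ell$, and $Y$ is singular along $\{w=\ell=0\}$. The equation becomes
\[
v^3\ell^2+vw\,\ell\,c_2'+w^2G=0 ,
\]
with $c_2'$ quadratic. These equations form an irreducible family with $3+6+50-1-12=46$ moduli.

We check that the general one is of type (Ia). Take $\ell=u$, and blow up the disjoint curves $C_0$ and $\{u=w=0\}$. Let $\tilde Y$ and $\Pi\cong\F_1$ be the strict transforms of $Y$ and $\{w=0\}$. Then $\tilde Y\equiv2\Pi+3T+F$, and $\tilde Y|_\Pi$ is the negative section $\Gamma$ of $\Pi$. So $\tilde Y$ is smooth by Bertini, and adjunction gives $K_{\tilde Y}=(T+\Pi)|_{\tilde Y}=T+\Gamma$. Since $\Pi|_\Pi\equiv-T-F$, the curve $\Gamma$ is a $(-1)$-curve of $\tilde Y$, and $H^i(T+\Pi)=H^i(T)$ for all $i$. Contracting $\Gamma$ gives a surface with $K_S=T$, $K_S^2=12$, $p_g=6$ and $q=0$.

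The three families of dimension $46$ are distinguished by the intersection of the quadrics through $\Sigma$. By \eqref{kur} there is no other component.
\end{proof}

\section{Surfaces of type $(II)$}

In this section $(P,C,B)$ is a very general point of a component of the space of triples, and $B=N+B'$ is as in Proposition \ref{general}.

\begin{lem}\label{isolated}
If $N\neq0$, one of the following holds:
\begin{enumerate}
\item the kind is $c$, $p\equiv2\pmod4$, and $N$ is a section with $N^2=-(3+p/2)$;
\item the kind is $b_1$, and $N$ consists of $(-4)$-curves.
\end{enumerate}
In the second case the corresponding surfaces are not dense in a component of $\M_p$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of $N$, with $\Gamma^2=-n$. Then $n=-(B+C)\Gamma$ is even, and $n-4=(2K+B)\Gamma\geq0$. So $K\Gamma>0$, and $N$ is contained in every anticanonical divisor.

In kinds $a$, $b_2$, $c$ it follows that $fN\leq2$. With $d=f\Gamma$, the equality $B\Gamma=-n$ reads respectively
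\[
3n=8+2d,\qquad3n=8+d,\qquad2n=6+pd .
\]
The first forces $d=2$, the second has no solution, and the third forces $d\geq1$ and $n\geq6$. If $fN=2$, then $(K+N)f=0$, so $0\geq(K+N)^2=K^2+\sum(n-4)>0$, which is absurd. This leaves case (1).

In kind $b_1$ put $E=\sum E_i$ and $H=-\sigma^*K_{P_0}$. Then $H\Gamma=2n-6$ and $E\Gamma=3n-8$. The index theorem for $H$ and $\Gamma+\frac14(3n-8)E$ gives
\[
(p+1)\bigl(\tfrac14(3n-8)^2-n\bigr)\leq(2n-6)^2 .
\]
This fails for $n\geq6$, so we are in case (2).

In that case contract $C+N$. We obtain a surface $\bar P$ with $-K_{\bar P}$ big, two nodes, and some points $\frac14(1,1)=\{xy=z^2\}/\pm1$. A projective log canonical surface with big anticanonical class has no local-to-global obstructions to deformations \cite[Proposition 3.1]{HP}. So $\bar P$ has a deformation which is trivial at the nodes and equals $\{xy=z^2+\epsilon\}/\pm1$ at the other singular points. The curve $B'$ lies in the smooth locus and $h^1(\OO_{B'}(B'))=0$, so it extends to the deformation.

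The double cover branched on $B'$ and on the singular points extends near each point of $\bar P$. The local extensions are unique up to the covering involution, so they glue. This deformation smooths the nodes of the cover lying over the points $\frac14(1,1)$. But at a general point of a component of $\M_p$, every $(-2)$-curve survives in all small deformations.
\end{proof}

\begin{prop}\label{families}
Apart from those in Lemma \ref{isolated}(2), the components of the space of triples are:
\begin{itemize}
\item kind $a$: one for $p\leq11$, and two for $p=12$;
\item kind $b_1$: one for $p=5,6,8$, and two for $p=7$;
\item kind $b_2$: one for $p\leq8$;
\item kind $c$: one with $N=0$ for every $p$, and one with $N\neq0$ for $p\equiv2\pmod4$.
\end{itemize}
In kinds $b_1$ and $b_2$ the general $B$ is smooth. In kind $b_1$ the general $S$ has ample canonical class.
\end{prop}

\begin{proof}
Since $h^1(B')=0$, each component is generically a projective bundle over a component of the smooth space of pairs $(P,C+N)$. We list the components of the latter which can occur, and then show that they do.

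\medskip
\textbf{Step 1:} {\it The pairs.}

In kind $b_1$, the blow-ups of a given $P_0$ form an irreducible family. Weak Del Pezzo surfaces form one irreducible family in degrees $6$, $7$ and $9$, and two in degree $8$.

In the other kinds $2K+B$ restricts to a positive multiple of $-K$ on the fibres. So singular fibres consist of $(-1)$-curves and $(-2)$-curves. The $C_i$ are vertical, and by (D1) any further vertical $(-2)$-curve lowers the number of moduli. So the singular fibres of a general pair have the form
\[
G+G',\qquad C_i+2G+C_j\qquad\text{or}\qquad G+C_i+G',
\]
with $(-1)$-curves $G,G'$. As $(B+C)G$ is even, only the first two occur in kinds $a$ and $b_2$, and only the third in kind $c$.

Thus $P$ is obtained from some $\F_r$ as follows. In kind $a$, blow up $12-p$ points in distinct fibres. In kind $b_2$, blow up $9-p\geq1$ such points and then the node of one singular fibre. In kind $c$, blow up four points in distinct fibres, and at each of them a direction transverse to the fibre; the divisibility of $B+C$ then means $r\equiv p\pmod2$.

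If $N=0$, we may deform to $r\leq1$. In kinds $a$ and $b_2$ an elementary transformation changes the parity of $r$, provided that some point is blown up. If $N\neq0$, contract the fibre components that miss $N$. Then $r=3+p/2$, and the four points lie off the negative section. So the number of components is at most as stated.

\medskip
\textbf{Step 2:} {\it Existence.}

For $N=0$, take a smooth anticanonical curve on $\F_0$, on $\F_1$, or on a Del Pezzo surface $P_0$. Choose all the centres on its successive strict transforms; in kind $b_2$, use a point where it is tangent to a fibre. Then $-K$ is nef and $h^1(B)=0$. By Lemma \ref{free}, a general $B$ is smooth, irreducible and disjoint from $C$, so we have a triple. In kind $b_1$, the divisor $2K+B=-K-\sigma^*K_{P_0}$ has degree zero only on $C_1$ and $C_2$, so $K_S$ is ample.

For $N\neq0$ put $n=3+p/2$, which is even and at least $6$. On $\F_n$ let $N=\{y_0=0\}$ be the negative section, let $\{y_1=0\}$ be a section disjoint from it, and let $\tau$ be a binary quartic with distinct roots. Blow up each point of $\{y_1=\tau=0\}$ twice along $\{y_1=0\}$. The class $B'=-3K+pf-N$ has the sections
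\[
y_1^5,\qquad\alpha\,y_0^2y_1^3,\qquad\beta\,\tau^6y_0^5,
\]
for arbitrary binary forms $\alpha,\beta$ of degrees $2n$ and $5n-24$. They have no common zero on $P$. So a general $B'$ is smooth and disjoint from $C+N$. The divisor $2K+B=\frac13(N+B'+2pf)$ is nef, since it has degree $n-4$ on $N$. Hence $(P,C,N+B')$ is a triple. By (D1) and (D2) such triples have $m$ moduli, so they fill a component.
\end{proof}

\begin{thm}\label{main}
For every $p\geq5$, the irreducible components of $\M_p$ are those listed in the Introduction.
\end{thm}

\begin{proof}
Type (I) is open, and its components are given by Theorem \ref{five} and Proposition \ref{sixseven}. By Proposition \ref{triples} and Lemma \ref{isolated}, any other component is the closure of one of the families of Proposition \ref{families}. These families are distinct and have dimension $m$. It remains to decide which of them lie in the closure of a family of larger dimension.

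By Lemma \ref{closed}, the only possible inclusion between two of them is that of a family of kind $b_1$ in the closure of the family of kind $b_2$. A general surface of kind $b_1$ is its own canonical model. So such an inclusion would give a smooth family of surfaces with an involution, along which $K_W^2$ is constant. But $W=P$ when $B$ is smooth, and $K_P^2$ differs in the two kinds.

It remains to compare with type (I), for $p=5,6,7$. The components of type (I) have dimension at most $40$, $46$, $54$ respectively. The families of kinds $b_1$, $b_2$ and $c$ have dimension at least $40$, $48$, $55$, so they all give components. The family of kind $a$ has dimension $36$ for $p=5$ and $44$ for $p=6$, so by \eqref{kur} it gives no component.

For $p=7$ and kind $a$ we use the deformation of \cite[4.5]{AK}. The general $P$ is a cubic surface with the conic bundle defined by a line, that is, a divisor $\{q=0\}\in|2T-F|$ in $\F(1,1,2)$. The curve $B$ is cut by some $g\in H^0(4T-2F)$. In the total space of $\OO(2T-F)$, the surfaces $\{q=\epsilon y,\ y^2=g\}$ deform $S$ to the divisors $\{q^2=\epsilon^2g\}$, which are of type (Ia). So this family gives no component either.
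\end{proof}

\begin{thebibliography}{CFHR}

\bibitem[As]{As} T. Ashikaga, {\em A remark on the geography of surfaces with birational canonical morphisms}, Math. Ann. 290 (1991).

\bibitem[AK]{AK} T. Ashikaga, K. Konno, {\em Algebraic surfaces of general type with $c_1^2=3p_g-7$}, T\^ohoku Math. J. 42 (1990).

\bibitem[AK2]{AK2} T. Ashikaga, K. Konno, {\em Examples of degenerations of Castelnuovo surfaces}, J. Math. Soc. Japan 43 (1991).

\bibitem[Ba]{Ba} I. Bauer, {\em Surfaces with $K^2=7$ and $p_g=4$}, Mem. Amer. Math. Soc. 152 (2001).

\bibitem[BP]{BP} I. Bauer, R. Pignatelli, {\em Surfaces with $K^2=8$, $p_g=4$ and canonical involution}, Osaka J. Math. 46 (2009).

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, {\em Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[CCM]{CCM} A. Calabri, C. Ciliberto, M. Mendes Lopes, {\em Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. 359 (2007).

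\bibitem[Ca]{Cat} F. Catanese, {\em Homological algebra and algebraic surfaces}, Proc. Sympos. Pure Math. 62, Part 1 (1997).

\bibitem[CFHR]{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, {\em Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).

\bibitem[CP]{CP} F. Catanese, R. Pignatelli, {\em Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Ci]{Ci} C. Ciliberto, {\em Canonical surfaces with $p_g=p_a=5$ and $K^2=10$}, Ann. Scuola Norm. Sup. Pisa (4) 9 (1982); errata, ibid. 10 (1983).

\bibitem[GGP]{GGP} F. J. Gallego, M. Gonz\'alez, B. P. Purnaprajna, {\em Deformation of canonical morphisms and the moduli of surfaces of general type}, arXiv:1001.1081; {\em On the deformations of canonical double covers of minimal rational surfaces}, arXiv:1005.5399.

\bibitem[HP]{HP} P. Hacking, Y. Prokhorov, {\em Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

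\bibitem[Ho]{Ho} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$}, I, Ann. of Math. 104 (1976); II--IV, Invent. Math. 37 (1976), 47 (1978), 50 (1979).

\bibitem[Ko]{Ko} K. Konno, {\em Algebraic surfaces of general type with $c_1^2=3p_g-6$}, Math. Ann. 290 (1991).

\bibitem[La]{La} H. Laufer, {\em On minimally elliptic singularities}, Amer. J. Math. 99 (1977).

\bibitem[MS]{MS} M. Mart\'\i\ S\'anchez, {\em Surfaces with $K^2=2\chi-2$ and $p_g\geq5$}, arXiv:1003.3469.

\bibitem[Mi]{Mi} R. Miranda, {\em On canonical surfaces of general type with $K^2=3\chi-10$}, Math. Z. 198 (1988).

\bibitem[Re]{Re} M. Reid, {\em Chapters on algebraic surfaces}, in: Complex algebraic geometry, IAS/Park City Math. Ser. 3 (1997).

\end{thebibliography}

\end{document}
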